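\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\numberwithin{prop}{section}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{innermthm}{Theorem}
\newenvironment{mthrm}[1]{\renewcommand\theinnermthm{#1}\innermthm}{\endinnermthm}
\newtheorem{innermcor}{Corollary}
\newenvironment{mcoro}[1]{\renewcommand\theinnermcor{#1}\innermcor}{\endinnermcor}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\defe}{def}
\DeclareMathOperator{\dens}{dens}
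\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\Lim}{Lim}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\mm}{\mathfrak{m}}

\title{On the dimension and Hausdorffness of asymptotic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marchand and Nowak showed that, if the reduced asymptotic cohomology of a group vanishes in some degree, then asymptotic cohomology vanishes in that degree and is Hausdorff in the next.
We prove that this is the zero-dimensional case of an identity that always holds: reduced and unreduced asymptotic cohomology have the same dimension, and this dimension bounds that of the non-Hausdorff part in the next degree.
We allow the approximate actions that occur in stability problems, and we determine exactly which sequences of dimensions can occur.
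We also prove that asymptotic cohomology vanishes in degree $1$ for all sequences of reflexive, or more generally L-embedded, spaces, with no uniformity assumption and with an estimate whose constant is optimal.
In particular, degree-$2$ bounded cohomology with $L^1$-coefficients is Hausdorff.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology $H^n$ of a complex of Banach spaces is made of two pieces.
One is the closure $N^n$ of $\{0\}$, which is trivial exactly when $H^n$ is Hausdorff.
The other is the Banach space $\bar H^n=H^n/N^n$, the \emph{reduced cohomology}.
For a general complex, the size of one piece says nothing about the size of the other.
The work of Shalom on property (T) \cite{shalom}, and that of Bader and Sauer in higher degrees \cite{bs1,bs2}, shows that the two pieces interact once ultraproducts are allowed.

\medskip

The \emph{asymptotic cohomology} $H^\bullet_a(\Gamma;\EE)$ of Glebsky, Lubotzky, Monod, and Rangarajan \cite{glmr} is built from ultraproducts, and its degree-$2$ part contains the obstructions to Ulam stability of $\Gamma$.
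A coefficient module $\EE$ is a sequence of Banach spaces $E_k$ on which $\Gamma$ acts up to an error that tends to zero uniformly on $\Gamma$; see \S\ref{subsec:ha}.
We call $\EE$ \emph{strict} if the error is zero.
For strict modules, Marchand and Nowak \cite[Theorem A]{mn} proved that
\begin{equation}\label{eq:mn}
\bar H^n_a=0\quad\Longleftrightarrow\quad H^n_a=0\quad\Longleftrightarrow\quad H^n_a=0\ \text{ and }\ N^{n+1}_a=0.
\end{equation}
Our main theorem compares the three terms of \eqref{eq:mn} whether they vanish or not, and for all modules.
Dimensions are algebraic dimensions over $\mathbb R$, viewed as cardinals.

\begin{mthrm}{A}
Let $\Gamma$ be a discrete group, $\EE$ an asymptotic Banach $\Gamma$-module, not necessarily strict, and $n\geq0$. Then
\[
\dim\bar H^n_a(\Gamma;\EE)=\dim H^n_a(\Gamma;\EE)=\dim H^n_a(\Gamma;\EE)+\dim N^{n+1}_a(\Gamma;\EE).
\]
Writing $\kappa$ for this cardinal, one of the following holds:
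\begin{enumerate}
\item $\kappa$ is finite, and both $H^n_a(\Gamma;\EE)$ and $H^{n+1}_a(\Gamma;\EE)$ are Hausdorff.
\item $\kappa=\kappa^{\aleph_0}$ is infinite, and every dense subset of $\bar H^n_a(\Gamma;\EE)$ has cardinality $\kappa$.
\end{enumerate}
\end{mthrm}

The case $\kappa=0$, for strict modules, is \eqref{eq:mn}.
Theorem A shows for instance that separability of $\bar H^n_a$ is already enough to make $H^n_a$ finite-dimensional and Hausdorff, and $H^{n+1}_a$ Hausdorff.

Removing strictness matters for applications: the modules attached to a stability problem come from approximate representations, and are in general not strict.
The proof in \cite{mn} does not extend to them, since it passes through the bounded cochain complexes of the $E_k$, and these are no longer complexes.
We keep the idea of Bader and Sauer that approximate cocycles produce cocycles in an ultraproduct.
However, we replace the closedness constant of \cite{mn} with a covering number, which counts approximate cocycles modulo coboundaries of controlled primitives.

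\medskip

A Banach $\Gamma$-module $E$ gives a constant, or \emph{diagonal}, asymptotic module.
By \cite[Theorem B]{mn}, $H^n_a(\Gamma;E)$ vanishes if and only if the bounded cohomology $H^n_b(\Gamma;E)$ vanishes and $H^{n+1}_b(\Gamma;E)$ is Hausdorff.
This too is a special case of a dimension formula.

\begin{mthrm}{B}
Let $\Gamma$ be a discrete group, $E$ a Banach $\Gamma$-module, and $n\geq0$. Then
\[
\dim H^n_a(\Gamma;E)=\dim H^n_b(\Gamma;E)+\dim N^{n+1}_b(\Gamma;E).
\]
\end{mthrm}

Our next result says that Theorem A cannot be improved: there is no further relation between the dimensions involved, even for $\Gamma=\mathbb Z$ and diagonal modules.
Call a cardinal $\kappa$ \emph{admissible} if it is finite or satisfies $\kappa^{\aleph_0}=\kappa$.

\begin{mthrm}{C}
Let $\Gamma$ be an infinite amenable group. For sequences of cardinals $(h_n)_{n\geq0}$ and $(\nu_n)_{n\geq1}$, the following are equivalent:
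\begin{enumerate}
\item Some asymptotic module over some group has $\dim\bar H^n_a=h_n$ and $\dim N^n_a=\nu_n$ for all $n$.
\item Some diagonal module over $\Gamma$ has this property.
\item All $h_n$ and $\nu_n$ are admissible, each $\nu_n$ is zero or infinite, and $\nu_n\leq\min\{h_{n-1},h_n\}$.
\end{enumerate}
\end{mthrm}

\medskip

We then turn to low degrees.
By \cite[Theorem C]{mn}, $H^1_a(\Gamma;\EE)=0$ when $\EE$ is strict and the $E_k$ have a common modulus of uniform convexity.
In bounded cohomology much less is needed: $H^1_b$ vanishes for reflexive modules \cite{johnson} and, by the fixed point theorem of Bader, Gelander, and Monod \cite{bgm}, for all \emph{L-embedded} modules.
This class contains reflexive spaces, $L^1$-spaces, and preduals of von Neumann algebras.
We show that the same is true asymptotically, with the best possible estimate.

\begin{mthrm}{D}
Let $\Gamma$ be a discrete group and $\EE=(E_k,\pi_k)_{k\in\NN}$ an asymptotic Banach $\Gamma$-module. Assume that each $(E_k,\pi_k)$ satisfies one of the following conditions:
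\begin{itemize}
\item[\textup{(L)}] The space is L-embedded.
\item[\textup{(RN)}] The space is a dual with the Radon--Nikod\'ym property, and the isometries associated to elements of $\Gamma$ are weak-$*$ continuous.
\end{itemize}
Then for every $q\in C^1_a(\Gamma;\EE)$ there is $v\in C^0_a(\Gamma;\EE)$ with
\[
\|q+\dd^1_\UU v\|\leq2\,\|\dd^2_\UU q\|.
\]
In particular, $H^1_a(\Gamma;\EE)=0$ and $H^2_a(\Gamma;\EE)$ is Hausdorff.
The constant $2$ is optimal, even for strict modules with all $E_k$ finite-dimensional.
\end{mthrm}

Theorem D covers every sequence of finite-dimensional spaces, such as the Lie algebras $\mathfrak u(k)$ with the operator norm.
So the obstructions to Ulam stability always lie in a Banach space, and vanish as soon as their seminorms do.

\begin{mcoro}{E}
Let $\Gamma$ be a discrete group and $E$ a Banach $\Gamma$-module satisfying \textup{(L)} or \textup{(RN)}.
Every bounded map $q:\Gamma\to E$ is within $2\|\dd^2q\|$ of a coboundary, and $H^2_b(\Gamma;E)$ is Hausdorff.
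The constant $2$ is attained for a free group acting on $L^1[0,1]$.
\end{mcoro}

Hausdorffness of $H^2_b(\Gamma;E)$ is due to Matsumoto and Morita \cite{mm} and Ivanov \cite{ivanov} for $E=\mathbb R$, and is proved in \cite[Corollary D]{mn} for uniformly convex $E$.
For separable dual modules, it follows from the double ergodicity theorem of Burger and Monod \cite{bm,monod} when $\Gamma$ is finitely generated, and from that of Kaimanovich \cite{kaim} when $\Gamma$ is countable.
These results can be used to reach reflexive modules by passing to countable subgroups, so we do not regard Hausdorffness in that case as new.
To our knowledge, the new points in Theorem D and Corollary E are the L-embedded case, the optimal constant, and the treatment of approximate actions.

Our proof adapts the fact that bounded bi-harmonic functions on a group are constant \cite{kaim-bi,kaim}.
That fact relies on martingale convergence, and it fails for $L^1$-valued functions.
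The main step is to build an averaging operator which only produces convergent martingales; see Proposition \ref{prop:averaging}.

\subsection*{Outline of the paper}
Section \ref{sec:background} fixes the definitions.
Section \ref{sec:nets} introduces the covering numbers and studies them in ultraproducts.
Theorems A, B, and C are proved in Section \ref{sec:dim}.
Section \ref{sec:low} contains the proofs of Theorem D and Corollary E.

\subsection*{A remark on notations}
Banach spaces are real, $B_X$ is the closed unit ball of $X$, and $\dens X$ is the least cardinality of a dense subset of $X$.
We fix a non-principal ultrafilter $\UU$ on $\NN=\{1,2,\dots\}$, and we say that a property holds for \emph{most} $k$ if it holds on a set in $\UU$.

\section{Background}\label{sec:background}

\subsection{Bounded cohomology}

Let $E$ be a Banach space and $\Isom(E)$ its group of surjective linear isometries.
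The \emph{defect} of a map $\pi:\Gamma\to\Isom(E)$ is
\[
\defe(\pi)\coloneqq\sup_{\gamma,\gamma'\in\Gamma}\|\pi(\gamma\gamma')-\pi(\gamma)\pi(\gamma')\|.
\]
Put $C^n_b(\Gamma;E)\coloneqq\ell^\infty(\Gamma^n,E)$ for $n\geq0$, and $C^{-1}_b(\Gamma;E)\coloneqq0$.
Define $\dd^n:C^{n-1}_b(\Gamma;E)\to C^n_b(\Gamma;E)$ by
\begin{multline*}
\dd^nc(\gamma_1,\dots,\gamma_n)\coloneqq\pi(\gamma_1)c(\gamma_2,\dots,\gamma_n)
+\sum_{i=1}^{n-1}(-1)^ic(\gamma_1,\dots,\gamma_i\gamma_{i+1},\dots,\gamma_n)\\
+(-1)^nc(\gamma_1,\dots,\gamma_{n-1}).
\end{multline*}
Then $\|\dd^n\|\leq n+1$ and $\|\dd^{n+1}\dd^n\|\leq\defe(\pi)$.
When $\defe(\pi)=0$, we call $E$ a \emph{Banach $\Gamma$-module} and set
\[
H^n_b\coloneqq\Ker\dd^{n+1}/\Imm\dd^n,\qquad
\bar H^n_b\coloneqq\Ker\dd^{n+1}/\overline{\Imm\dd^n},\qquad
N^n_b\coloneqq\overline{\Imm\dd^n}/\Imm\dd^n.
\]
The module is \emph{dual} if $E$ is a dual space and each $\pi(\gamma)$ is weak-$*$ continuous.
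By Johnson's theorem \cite{johnson}, $H^n_b(\Gamma;E)=0$ for all $n\geq1$ when $\Gamma$ is amenable and $E$ is dual, whereas every non-amenable group has a dual module with $H^1_b\neq0$.

\subsection{Asymptotic cohomology}\label{subsec:ha}

The \emph{ultraproduct} $\prod_\UU X_k$ of a sequence of Banach spaces is the Banach space of bounded sequences $(x_k)$, modulo those with $\lim_\UU\|x_k\|=0$.
The class $[x_k]$ has norm $\lim_\UU\|x_k\|$.
For a constant sequence we write $X^\UU$.
A uniformly bounded sequence of operators $(f_k)$ induces an operator $f_\UU$ between ultraproducts.

\begin{defi}
An \emph{asymptotic Banach $\Gamma$-module} is a sequence $\EE=(E_k,\pi_k)_{k\in\NN}$ of Banach spaces and maps $\pi_k:\Gamma\to\Isom(E_k)$ with $\lim_\UU\defe(\pi_k)=0$.
It is \emph{strict} if every $\pi_k$ is a homomorphism, and \emph{diagonal} if it is strict and constant.
\end{defi}

The condition on the defects says precisely that the ultrapower of $\Gamma$ acts on $\prod_\UU E_k$, which is the requirement of \cite{glmr}; see also \cite[\S2.2]{ffr}.
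The modules of \cite{mn} are the strict ones.
The spaces
\[
C^n_a(\Gamma;\EE)\coloneqq\prod\nolimits_\UU C^n_b(\Gamma;E_k)
\]
and the maps $\dd^n_\UU$ form a cochain complex, because the defects tend to zero.
We define $H^n_a(\Gamma;\EE)$, $\bar H^n_a(\Gamma;\EE)$, and $N^n_a(\Gamma;\EE)$ from this complex by the same formulas as above.
This is the bar description of asymptotic cohomology, which is also the one used in \cite{mn}.

\subsection{Admissible cardinals}

Finite sums and products of admissible cardinals are admissible.
If $\kappa$ is admissible, then the closed span of at most $\kappa$ vectors in a Banach space has dimension at most $\kappa$.
Likewise, an ultraproduct of sets of cardinality at most $\kappa$ has cardinality at most $\kappa$.
We use these facts freely, together with the following standard piece of cardinal arithmetic.

\begin{lemm}\label{lemm:card}
If $\kappa$ is not admissible, then there are non-zero admissible cardinals $\alpha_j<\kappa$, for $j\in\NN$, such that $\prod_j\alpha_j>\kappa$.
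\end{lemm}
\begin{proof}
If $\kappa<2^{\aleph_0}$, take $\alpha_j=2$.
Otherwise, let $\lambda\leq\kappa$ be the least cardinal with $\lambda^{\aleph_0}>\kappa$; it is uncountable.
If $\lambda$ had uncountable cofinality, then every sequence in $\lambda$ would be bounded, and $\lambda^{\aleph_0}\leq\lambda\cdot\kappa=\kappa$.
So $\lambda$ is the supremum of an increasing sequence of infinite cardinals $\lambda_j<\lambda$, and $\prod_j\lambda_j=\lambda^{\aleph_0}$ \cite[Lemma 5.9]{jech}.
Put $\alpha_j\coloneqq\lambda_j^{\aleph_0}$.
This cardinal is admissible and at most $\kappa$, hence smaller than $\kappa$.
\end{proof}

\section{Quantifying exactness}\label{sec:nets}

This section is about operators between Banach spaces, and involves no group.
After a lemma on cokernels in \S\ref{subsec:coker}, we define nets in \S\ref{subsec:nets} and show that a small net forces small cohomology.
In \S\ref{subsec:nets-ultra}, we show that small \emph{reduced} cohomology of an ultraproduct forces small nets.

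\subsection{Cokernels}\label{subsec:coker}

\begin{lemm}[Successive approximation]\label{lemm:approx}
Let $T:X\to Y$ be a bounded operator, $W\subseteq Y$ a closed subspace, and $r>0$.
If $B_Y\subseteq W+T(rB_X)+\frac12B_Y$, then $Y=W+\Imm T$.
\end{lemm}
\begin{proof}
Given $y\in B_Y$, iterate the hypothesis to write $y=\sum_{j\geq0}2^{-j}(w_j+Tx_j)$, with $w_j\in W$, $\|x_j\|\leq r$, and $\|w_j\|\leq2+r\|T\|$.
Both $\sum2^{-j}w_j$ and $\sum2^{-j}x_j$ converge.
\end{proof}

For $T=0$, the next lemma is a theorem of Kruse \cite{kruse}.

\begin{lemm}[Dimension of a cokernel]\label{lemm:coker}
For every bounded operator $T:X\to Y$, the cardinal $\kappa\coloneqq\dim(Y/\Imm T)$ is admissible.
If it is finite, then $\Imm T$ is closed.
\end{lemm}
\begin{proof}
The second assertion is a classical consequence of the Open Mapping Theorem.
Suppose that $\kappa$ is not admissible, and take $(\alpha_j)$ as in Lemma \ref{lemm:card}.
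Well-order the finite sequences $\tau\in\bigcup_j(\alpha_1\times\dots\times\alpha_j)$ so that shorter sequences come first.

We choose vectors $y_\tau\in B_Y$ by recursion.
Let $\tau$ have length $j$, and let $W_\tau$ be the closed span of the vectors chosen before $y_\tau$.
Their number is bounded by an admissible cardinal smaller than $\kappa$, so $W_\tau+\Imm T\neq Y$.
By Lemma \ref{lemm:approx}, we can choose
\begin{equation}\label{eq:ytau}
y_\tau\in B_Y\smallsetminus\left(W_\tau+T(j\cdot j!\,B_X)+\tfrac12B_Y\right).
\end{equation}

For $\sigma\in\prod_j\alpha_j$, put $y_\sigma\coloneqq\sum_jy_{\sigma|j}/j!$, where $\sigma|j$ is the initial segment of length $j$.
Suppose that $\sum_{i=1}^pc_iy_{\sigma_i}=Tx$, with distinct $\sigma_i$ and non-zero $c_i$.
For large $j$, the segments $\sigma_i|j$ are distinct; let $\tau=\sigma_l|j$ be the last of them in the well-order.
Multiplying the relation by $j!/c_l$ gives
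\[
y_\tau=w+T(j!\,x/c_l)+e,\qquad w\in W_\tau,\qquad\|e\|\leq\frac1j\sum_i\frac{|c_i|}{|c_l|},
\]
since $\sum_{t>j}j!/t!\leq1/j$.
This contradicts \eqref{eq:ytau} for large $j$.
Hence the $y_\sigma$ are linearly independent modulo $\Imm T$, which is absurd since there are more than $\kappa$ of them.
\end{proof}

\subsection{Nets}\label{subsec:nets}

A \emph{diagram} $K$ consists of Banach spaces and bounded operators $X\xrightarrow{f}Y\xrightarrow{g}Z$.
It is a \emph{complex} if $gf=0$, and in that case we put
\begin{gather*}
H(K)\coloneqq\Ker g/\Imm f,\qquad\bar H(K)\coloneqq\Ker g/\overline{\Imm f},\qquad N(K)\coloneqq\overline{\Imm g}/\Imm g,\\
b(K)\coloneqq\dim H(K)+\dim N(K).
\end{gather*}
By Lemma \ref{lemm:coker}, $b(K)$ is admissible, and if it is finite then $f$ and $g$ both have closed image.

\begin{defi}
Let $K$ be a diagram and $r\in\NN$. Put
\[
A_r(K)\coloneqq\{y\in B_Y\::\:\|gy\|\leq1/r\}.
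\]
An \emph{$r$-net} for $K$ is a subset $S\subseteq Y$ such that $A_r(K)\subseteq S+f(rB_X)+\frac14B_Y$.
\end{defi}

For finite nets, the following proposition is a form of the classical compactness criterion for semi-Fredholm operators.
For infinite nets we use a closing-off argument.

\begin{prop}[Nets bound cohomology]\label{prop:net}
Let $\kappa$ be admissible.
If a complex $K$ has an $r$-net $S$ with $|S|\leq\kappa$, then $b(K)\leq\kappa$.
\end{prop}
\begin{proof}
We first bound $\dim H(K)$.
For each $s\in S$ such that $s+f(rB_X)+\frac14B_Y$ meets $B_{\Ker g}$, choose a point $z_s$ in the intersection.
Let $W\subseteq\Ker g$ be the closed span of these points.
Every element of $B_{\Ker g}$ lies in $z_s+f(2rB_X)+\frac12B_{\Ker g}$ for some $s$.
So Lemma \ref{lemm:approx} gives $\Ker g=W+\Imm f$, and $\dim H(K)\leq\kappa$.

Suppose that $\kappa$ is finite; we must show that $N(K)=0$.
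For $s\in S$, choose $\xi_s\in B_{Y^*}$ vanishing on $\Ker g$, with $\xi_s(s)=\dist(s,\Ker g)$.
Put $Y_0\coloneqq\bigcap_s\Ker\xi_s$.
Let $y\in Y_0\cap A_r(K)$, and write $y=s+fx+e$ with $s\in S$ and $\|e\|\leq\frac14$.
Then $\dist(s,\Ker g)=-\xi_s(e)\leq\frac14$, so $\dist(y,\Ker g)\leq\frac12$.
Therefore $g$ sends every element of norm $\frac34$ in $Y_0/\Ker g$ to a vector of norm greater than $1/r$.
It follows that $g(Y_0)$ is closed.
As $g(Y_0)$ has finite codimension in $\Imm g$, the latter is closed as well.

Now suppose that $\kappa$ is infinite; we must show that $\dim N(K)\leq\kappa$.
Starting from the span $W_0$ of $S$, construct subspaces $W_0\subseteq W_1\subseteq\cdots$ of $Y$, each of cardinality at most $\kappa$, with the following property.
If $w\in W_i$ and there is $y\in B_Y$ with $\|g(y-w)\|<1/r$, then there is such a $y$ in $W_{i+1}$.
Let $V$ be the closure of $\bigcup_ig(W_i)$, so that $\dim V\leq\kappa$.
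The closed subspace $Y_1\coloneqq g^{-1}(V)$ contains $\Imm f$ and all the $W_i$.

Let $y\in B_Y$ satisfy $\dist(gy,V)<1/r$.
By construction, there is $y'\in B_Y\cap Y_1$ with $\|g(y-y')\|<2/r$.
Thus $\frac12(y-y')\in A_r(K)\subseteq Y_1+\frac14B_Y$, and $\dist(y,Y_1)\leq\frac12$.
As before, this shows that the map $Y/Y_1\to Z/V$ induced by $g$ is bounded below.
Hence $\Imm g+V$ is closed.
It therefore contains $\overline{\Imm g}$, and $\dim N(K)\leq\dim V\leq\kappa$.
\end{proof}

\subsection{Nets and ultraproducts}\label{subsec:nets-ultra}

Let $K_k=(X_k\xrightarrow{f_k}Y_k\xrightarrow{g_k}Z_k)$ be diagrams such that $(f_k)$ and $(g_k)$ are uniformly bounded and $\lim_\UU\|g_kf_k\|=0$.
Their ultraproduct $K_\UU$ is a complex.

\begin{prop}[Reduced cohomology bounds nets]\label{prop:ultra}
Put $\lambda\coloneqq\max\{\aleph_0,\dens\bar H(K_\UU)\}$.
There are an admissible cardinal $\kappa\leq\lambda$ and $r\in\NN$ such that
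\begin{enumerate}
\item\label{it:most} for most $k$, the diagram $K_k$ has an $r$-net of cardinality at most $\kappa$, and
\item\label{it:limit} $K_\UU$ has a $2r$-net of cardinality at most $\kappa$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\lambda$ is admissible, let every $\alpha_j$ be the successor cardinal $\lambda^+$.
If not, apply Lemma \ref{lemm:card} to $\lambda$ to get $(\alpha_j)$.
In both cases $\prod_j\alpha_j>\lambda$.
Let $L_r$ be the set of $k$ such that $K_k$ has no $r$-net of cardinality smaller than $\alpha_1\cdots\alpha_r$.
If $L_r\notin\UU$ for some $r$, then \ref{it:most} holds, with $\kappa=\lambda$ in the first case and $\kappa=\alpha_1\cdots\alpha_r$ in the second.

So assume that $L_r\in\UU$ for all $r$.
For $k\in L_1$, let $r(k)$ be the largest $r\leq k$ with $k\in L_r$.
Then $\lim_\UU r(k)=\infty$.
Choose a maximal subset of $A_{r(k)}(K_k)$ in which any two distinct elements $y,y'$ satisfy
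\[
\|y-y'-f_kx\|>\tfrac14\qquad\text{whenever }\|x\|\leq r(k).
\]
By maximality, this subset is an $r(k)$-net.
It thus contains distinct elements $y_{k,\tau}$ indexed by $\tau\in\alpha_1\times\dots\times\alpha_{r(k)}$.

For $\sigma\in\prod_j\alpha_j$, put $y_\sigma\coloneqq[y_{k,\sigma|r(k)}]$; the indices outside $L_1$ play no role.
We have $y_\sigma\in\Ker g_\UU$ because $1/r(k)\to0$.
Let $\sigma\neq\sigma'$ and $x=[x_k]\in\prod_\UU X_k$.
For most $k$, we have $\sigma|r(k)\neq\sigma'|r(k)$ and $\|x_k\|\leq r(k)$.
Hence $\|y_\sigma-y_{\sigma'}-f_\UU x\|\geq\frac14$.
So $\bar H(K_\UU)$ contains more than $\lambda$ points at mutual distances at least $\frac14$, contradicting the definition of $\lambda$.
This proves \ref{it:most}.

For \ref{it:limit}, let $S_k$ be the nets given by \ref{it:most}.
Let $S$ be the set of classes of bounded sequences $(s_k)$ with $s_k\in S_k$ for most $k$; then $|S|\leq\kappa$.
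Each $y\in A_{2r}(K_\UU)$ has a representative with $y_k\in A_r(K_k)$ for most $k$.
For these $k$, write $y_k=s_k+f_kx_k+e_k$ with $s_k\in S_k$, $\|x_k\|\leq r$, and $\|e_k\|\leq\frac14$.
The $s_k$ are uniformly bounded, so passing to the ultraproduct shows that $S$ is a $2r$-net.
\end{proof}

\section{Dimension of (reduced) asymptotic cohomology}\label{sec:dim}

Theorems A and B are deduced from Section \ref{sec:nets} in \S\ref{subsec:A} and \S\ref{subsec:B}.
We then set up dimension shifting in \S\ref{subsec:shift}, and use it to prove Theorem C in \S\ref{subsec:C}.

\subsection{Proof of Theorem A}\label{subsec:A}

Apply Proposition \ref{prop:ultra} to the diagrams
\[
K_k\coloneqq\Bigl(C^{n-1}_b(\Gamma;E_k)\xrightarrow{\dd^n_k}C^n_b(\Gamma;E_k)\xrightarrow{\dd^{n+1}_k}C^{n+1}_b(\Gamma;E_k)\Bigr),
\]
and let $\kappa\leq\lambda$ be the resulting cardinals.
Here $H(K_\UU)=H^n_a$, $\bar H(K_\UU)=\bar H^n_a$, and $N(K_\UU)=N^{n+1}_a$.
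Proposition \ref{prop:net} gives
\begin{equation}\label{eq:chain}
\dim\bar H^n_a\leq\dim H^n_a\leq\dim H^n_a+\dim N^{n+1}_a\leq\kappa.
\end{equation}
If $\kappa$ is finite, then $\dd^n_\UU$ and $\dd^{n+1}_\UU$ have closed image by Lemma \ref{lemm:coker}.
So $H^n_a=\bar H^n_a$ and $N^{n+1}_a=0$, and we are in the first case of the theorem.

If $\kappa$ is infinite, then it is uncountable, so $\kappa\leq\lambda=\dens\bar H^n_a$.
The rational span of a basis is dense, so $\dens\bar H^n_a\leq\dim\bar H^n_a$.
All the inequalities in \eqref{eq:chain} are therefore equalities, and $\dens\bar H^n_a=|\bar H^n_a|=\kappa$.
This is the second case.\qed

\subsection{Diagonal coefficients}\label{subsec:B}

\begin{proof}[Proof of Theorem B]
The diagrams $K_k$ above are now all equal to one complex $K=(X\xrightarrow{f}Y\xrightarrow{g}Z)$.
We must show that $\dim H(K_\UU)=b(K)$.
Put $\beta\coloneqq b(K)$, and recall that $\beta$ is admissible.

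We begin with the upper bound.
Choose a closed subspace $V\subseteq\overline{\Imm g}$ with $\dim V\leq\beta$ and $\Imm g+V=\overline{\Imm g}$, taking $V=0$ if $\beta$ is finite.
Put $Y_1\coloneqq g^{-1}(V)$.
Then $\dim(Y_1/\Imm f)\leq\dim H(K)+\dim V\leq\beta$, so $Y_1=\Imm f+W$ for a closed subspace $W$ with $\dim W\leq\beta$.
The map $Y/Y_1\to Z/V$ is injective with closed image, and the map $X\oplus W\to Y_1$ is onto.
By the Open Mapping Theorem, there is a constant $C$ such that:
\begin{itemize}
\item $\dist(y,Y_1)\leq C\|gy\|$ for all $y\in Y$, and
\item every $y\in Y_1$ equals $fx+w$ with $w\in W$ and $\|x\|+\|w\|\leq C\|y\|$.
\end{itemize}
It follows that $\Ker g_\UU\subseteq\Imm f_\UU+W^\UU$.
Hence $\dim H(K_\UU)\leq\dim W^\UU\leq\beta$.

For the lower bound, suppose first that $\beta$ is finite.
Then $\beta=\dim H(K)$ and $\Imm f$ is closed, so constant sequences define an injection $H(K)\to H(K_\UU)$.
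Suppose next that $\beta$ is infinite, and let $\kappa$ be as in \S\ref{subsec:A}.
By Proposition \ref{prop:ultra}\ref{it:most}, $K$ itself has a net of cardinality at most $\kappa$, so $\beta\leq\kappa$ by Proposition \ref{prop:net}.
In particular $\kappa$ is infinite, and we saw in \S\ref{subsec:A} that $\kappa=\dim H(K_\UU)$ in this case.
\end{proof}

\subsection{Dimension shifting}\label{subsec:shift}

We use the usual technique of dimension shifting \cite{johnson,monod}, keeping track of the topologies.

\begin{lemm}[Long exact sequence]\label{lemm:les}
An exact sequence $0\to E'\to E\to E''\to0$ of Banach $\Gamma$-modules and bounded equivariant maps induces a long exact sequence in diagonal asymptotic cohomology.
If $H^{n+1}_a(\Gamma;E)=0$, then the connecting map $H^n_a(\Gamma;E'')\to H^{n+1}_a(\Gamma;E')$ is a topological quotient map.
\end{lemm}
\begin{proof}
By the Open Mapping Theorem, $E'\to E$ is bounded below, and bounded subsets of $E''$ lift to bounded subsets of $E$.
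So the asymptotic cochain complexes form a short exact sequence, which yields the long one.

Consider the Banach space $Q$ of all $c\in C^n_a(\Gamma;E)$ with $\dd^{n+1}_\UU c\in C^{n+1}_a(\Gamma;E')$.
It projects onto the $n$-cocycles of $E''$.
If $H^{n+1}_a(\Gamma;E)=0$, then $\dd^{n+1}_\UU$ also maps $Q$ onto the $(n+1)$-cocycles of $E'$.
Both maps are open, so both cohomology groups are topological quotients of $Q$.
The connecting map commutes with these two quotient maps.
\end{proof}

From now until the end of this section, $\Gamma$ is infinite and amenable, and we omit it from the notation.
Johnson's theorem and Theorem B show that every dual module $E$ satisfies
\begin{equation}\label{eq:dual}
\dim H^0_a(E)=\dim E^\Gamma\qquad\text{and}\qquad H^n_a(E)=0\quad\text{for }n\geq1.
\end{equation}

For a Banach $\Gamma$-module $F$, let $LF\coloneqq\ell^1(\Gamma\times B_F)$, with $\Gamma$ acting on the first coordinate.
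The equivariant contraction $p:LF\to F$ defined by $p(\delta_{(\gamma,x)})=\gamma x$ is onto, and every vector has a lift of the same norm.
Put $\Sigma F\coloneqq\Ker p$.
Any $\ell^\infty$-sum of modules of the form $LF$ is dual, and has no non-zero invariant vector since $\Gamma$ is infinite.
By \eqref{eq:dual}, its asymptotic cohomology vanishes in all degrees, including degree $0$.
So for any sequence of modules $(F_j)$, Lemma \ref{lemm:les} gives
\begin{equation}\label{eq:shift}
H^0_a\Bigl(\bigoplus\nolimits_j^{\ell^\infty}\Sigma F_j\Bigr)=0,\qquad
H^{n+1}_a\Bigl(\bigoplus\nolimits_j^{\ell^\infty}\Sigma F_j\Bigr)\cong H^n_a\Bigl(\bigoplus\nolimits_j^{\ell^\infty}F_j\Bigr),
\end{equation}
and the isomorphism is topological.

\begin{lemm}[Building block]\label{lemm:block}
Let $\nu$ be zero or an infinite admissible cardinal.
There is a Banach $\Gamma$-module $F_\nu$ such that $H^n_a(F_\nu)=0$ for $n\geq2$, and
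\[
\dim H^0_a(F_\nu)=\dim\bar H^1_a(F_\nu)=\dim N^1_a(F_\nu)=\nu.
\]
\end{lemm}
\begin{proof}
Take $F_0=0$.
For infinite $\nu$, let $X\coloneqq\ell^2(\NN,\ell^2(\nu))$ with the trivial action, and define $T:X\to X$ by $T(x_j)\coloneqq(x_j/j)$.
Let $F_\nu$ be the kernel of the surjection $T+p:X\oplus LX\to X$.
By \eqref{eq:dual} and Lemma \ref{lemm:les}, we have $H^n_a(F_\nu)=0$ for $n\geq2$, and there are topological isomorphisms
\[
H^0_a(F_\nu)\cong\Ker T_\UU,\qquad H^1_a(F_\nu)\cong X^\UU/\Imm T_\UU.
\]
Since $\dim X^\UU\leq\nu$, the three dimensions in the statement are at most $\nu$.

For $x\in\ell^2(\nu)$, the vector $(x/j)_j\in X$ lies in the closure of $\Imm T$, hence in that of $\Imm T_\UU$.
Suppose that it equals $T_\UU[y_k]$.
Then each coordinate of $y_k$ converges to $x$ along $\UU$.
As $(y_k)$ is bounded in $X$, this forces $x=0$.
Therefore $\dim N^1_a(F_\nu)\geq\nu$, and Theorem A gives the two remaining lower bounds.
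\end{proof}

\subsection{Proof of Theorem C}\label{subsec:C}

Clearly (ii) implies (i).
Assume (i).
By Lemma \ref{lemm:coker}, each $h_n$ and each $\nu_n$ is admissible, and a finite $\nu_n$ is zero.
Theorem A gives $\nu_n\leq h_{n-1}$ and $\nu_n\leq\dim H^n_a=h_n$.
So (iii) holds.

Now assume (iii).
Let $\Gamma$ act trivially on $\ell^2(h_j)$, and put
\[
G_j\coloneqq\ell^2(h_j)\oplus F_{\nu_{j+1}},\qquad E\coloneqq\bigoplus\nolimits_{j\geq0}^{\ell^\infty}\Sigma^jG_j.
\]
Fix a degree $n$.
Applying \eqref{eq:shift} $n+1$ times shows that the $\ell^\infty$-sum of the terms with $j>n$ has no cohomology in degree $n$.
For $j\leq n$, the same formula gives $H^n_a(\Sigma^jG_j)\cong H^{n-j}_a(G_j)$, and this vanishes unless $j=n$ or $j=n-1$.
With the convention $\nu_0=0$, we obtain a topological isomorphism
\[
H^n_a(E)\cong\ell^2(h_n)^\UU\oplus H^0_a(F_{\nu_{n+1}})\oplus H^1_a(F_{\nu_n}).
\]
The first two summands are Hausdorff, and the first has dimension $h_n$ because $h_n$ is admissible.
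By Lemma \ref{lemm:block}, $\dim N^n_a(E)=\nu_n$ and $\dim\bar H^n_a(E)=h_n+\nu_{n+1}+\nu_n$.
The latter sum equals $h_n$ by (iii).\qed

\section{Low degrees}\label{sec:low}

We recall the properties of the two classes of spaces in \S\ref{subsec:spaces}, and construct the averaging operator in \S\ref{subsec:averaging}.
It is used in \S\ref{subsec:fixed} to find almost fixed points.
The extremal examples are given in \S\ref{subsec:optimal}, and Theorem D and Corollary E follow in \S\ref{subsec:D}.

\subsection{Background on L-embedded spaces}\label{subsec:spaces}

A Banach space $E$ is \emph{L-embedded} if there is a linear projection $P:E^{**}\to E$ with
\begin{equation}\label{eq:L}
\|x\|=\|Px\|+\|x-Px\|\qquad\text{for all }x\in E^{**};
\end{equation}
see \cite{hww,bgm}.
Then $Px$ is the unique point of $E$ nearest to $x$, so $PT^{**}=TP$ for all $T\in\Isom(E)$.
If instead $E$ is a dual space, restriction to the predual is a contractive projection $P:E^{**}\to E$, and $PT^{**}=TP$ for all weak-$*$ continuous operators $T$.

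So, under either condition (L) or (RN) on a map $\pi:\Gamma\to\Isom(E)$, we have a contractive projection $P:E^{**}\to E$ with $P\pi(\gamma)^{**}=\pi(\gamma)P$ for all $\gamma$.
The Radon--Nikod\'ym property will only be used through Chatterji's theorem \cite{chatterji}: in a space with this property, every uniformly bounded martingale converges almost surely in norm.

\subsection{Averaging along a random walk}\label{subsec:averaging}

In this subsection $\Gamma$ is countable, and $(E,\pi)$ satisfies (L) or (RN).
Fix a symmetric probability measure $\mu$ on $\Gamma$ with full support.
Equip $\Omega\coloneqq\Gamma^\NN$ with the measure $\mu^\NN$, and put $X_m(\omega)\coloneqq\omega_1\cdots\omega_m$.
A bounded function $h$ from $\Gamma$ to a Banach space is \emph{harmonic} if $h(\gamma)=\sum_s\mu(s)h(\gamma s)$ for all $\gamma$.
In that case $h(X_m)$ is a martingale.
We call a harmonic function \emph{convergent} if this martingale converges almost surely in norm.

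\begin{defi}
An \emph{averaging operator} is a linear contraction $R:\ell^\infty(\Gamma,E)\to\ell^\infty(\Gamma,E^{**})$ such that:
\begin{itemize}
\item $R$ fixes constant functions and commutes with left translations,
\item $R(\pi(\gamma)\circ h)=\pi(\gamma)^{**}\circ Rh$ for all $\gamma$ and $h$, and
\item $Rh$ is harmonic for all $h$.
\end{itemize}
\end{defi}

\begin{prop}[Convergent averages]\label{prop:averaging}
There is an averaging operator $R$ such that every $Rh$ takes values in $E$ and is convergent.
\end{prop}

In case (L), we choose $R$ minimal for a family of seminorms, a device familiar from Hamana's construction of injective envelopes \cite{hamana}.
We then show that a divergent martingale would allow us to decrease one of these seminorms.

\begin{proof}
Fix a Banach limit $\Lim$.
Evaluating against functionals, it assigns an element of $E^{**}$ to each bounded sequence in $E$.
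The formula $Rh(\gamma)\coloneqq\Lim_m\Ex\,h(\gamma X_m)$ defines an averaging operator.
If $R$ is an averaging operator, then so is $PR$.
In case (RN), Chatterji's theorem therefore finishes the proof.
Assume (L) from now on.

\emph{Step 1: a minimal operator.}
Put $J(h)\coloneqq\sup_m\Ex\|h(X_m)\|$.
For averaging operators, write $R\preceq R'$ if $J(Rh)\leq J(R'h)$ for all $h$.
The set of averaging operators is compact for pointwise weak-$*$ convergence, and each map $R\mapsto J(Rh)$ is lower semicontinuous.
So every chain has a lower bound, and Zorn's Lemma yields a minimal $R$.
That is, $R'\preceq R$ implies $J(R'h)=J(Rh)$ for all $h$.
As $PR\preceq R$, we may assume that every $Rh$ takes values in $E$.

\emph{Step 2: a competitor.}
We will have to integrate functions on $\Omega$ which are not known to be measurable.
Consider the positive linear functionals $\mm$ on $\ell^\infty(\Omega)$ that agree with $\Ex$ on bounded Borel functions.
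They form a non-empty weak-$*$ compact convex set, by the Hahn--Banach Theorem.
This set is preserved by the continuous affine map sending $\mm$ to the functional $F\mapsto\mm(\sum_s\mu(s)F(s,\cdot))$.
By the Markov--Kakutani Theorem, we can choose $\mm$ so that
\begin{equation}\label{eq:stationary}
\mm(F)=\sum_s\mu(s)\,\mm\bigl(F(s,\cdot)\bigr)\qquad\text{for all }F\in\ell^\infty(\Omega).
\end{equation}
Note that $\mm$ preserves inequalities which hold outside a Borel null set.
Like $\Lim$, it assigns an element of $E^{**}$ to each bounded function $\Omega\to E$.

For $h\in\ell^\infty(\Gamma,E)$, define
\[
\varphi_h(\gamma,\omega)\coloneqq\Lim_mh(\gamma X_m(\omega))\in E^{**},\qquad
Qh(\gamma)\coloneqq\mm\bigl(P\varphi_h(\gamma,\cdot)\bigr).
\]
Shift-invariance of $\Lim$ gives $\varphi_h(\gamma,(s,\omega))=\varphi_h(\gamma s,\omega)$.
Together with \eqref{eq:stationary}, this shows that $Qh$ is harmonic.
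The other axioms are immediate, so $Q$ and $QR$ are averaging operators.

Now let $h$ be in the image of $R$, and write $M_m\coloneqq h(X_m)$ and $\varphi\coloneqq\varphi_h(1,\cdot)$.
The triangle inequality and $m$ applications of \eqref{eq:stationary} give $\Ex\|Qh(X_m)\|\leq\mm(\|P\varphi\|)$.
The bounded submartingale $\|M_m\|$ converges almost surely, and its limit has expectation $J(h)$.
Since $\|\varphi\|\leq\limsup_m\|M_m\|$, it follows from \eqref{eq:L} that
\[
J(Qh)+\mm(\|\varphi-P\varphi\|)\leq\mm(\|\varphi\|)\leq J(h).
\]
In particular $QR\preceq R$.
By minimality $J(Qh)=J(h)$, and therefore
\begin{equation}\label{eq:nosing}
\mm(\|\varphi-P\varphi\|)=0.
\end{equation}

\emph{Step 3: convergence.}
Keep the same $h$, and put $\osc\coloneqq\limsup_{m,m'\to\infty}\|M_m-M_{m'}\|$.
This is a bounded Borel function.
We show that $\osc\leq4\|\varphi-P\varphi\|$ almost surely.
By \eqref{eq:nosing}, this gives $\Ex(\osc)=0$, so that $h$ is convergent.

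The closed span $W$ of $h(\Gamma)$ is separable.
Choose a countable set $\Xi\subseteq B_{E^*}$ with $\|w\|=\sup_{\xi\in\Xi}\xi(w)$ for all $w\in W$.
Fix $w\in W$.
Almost surely, all the scalar martingales $\xi(M_m-w)$ converge, and
\[
Y_w\coloneqq\sup_{\xi\in\Xi}\lim_m\xi(M_m-w)\leq\|\varphi-w\|.
\]
Each of these martingales consists of the conditional expectations of its limit.
Hence $\|M_m-w\|\leq\Ex(Y_w\mid\omega_1,\dots,\omega_m)$, and the right-hand side converges almost surely to $Y_w$.
So $\osc\leq2\|\varphi-w\|$ almost surely.
Letting $w$ range over a countable dense subset of $W$, we get $\osc\leq2\dist(\varphi,W)$ almost surely.

Finally, $\varphi$ vanishes on the annihilator of $W$ in $E^*$.
By the Hahn--Banach Theorem, $\dist(P\varphi,W)\leq\|\varphi-P\varphi\|$.
Thus $\dist(\varphi,W)\leq2\|\varphi-P\varphi\|$, as required.
\end{proof}

\subsection{Almost fixed points}\label{subsec:fixed}

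The next proposition provides an almost fixed point for the affine maps $x\mapsto\pi(\gamma)x+q(\gamma)$.
When $\pi$ is a homomorphism and $q$ is a cocycle, it provides a fixed point, as in \cite{bgm}.

\begin{prop}\label{prop:fixed}
Let $\Gamma$ be any group, and let $\pi:\Gamma\to\Isom(E)$ be a map satisfying \textup{(L)} or \textup{(RN)}.
For every $q\in\ell^\infty(\Gamma,E)$, there is $v\in E$ with $\|v\|\leq\frac32\|q\|$ and
\[
\|q+\dd^1v\|\leq2\|\dd^2q\|+3\defe(\pi)\|q\|.
\]
\end{prop}
\begin{proof}
Put $D\coloneqq\|\dd^2q\|$ and $\eta\coloneqq\defe(\pi)\|q\|$.
It is enough to treat countable groups.
Indeed, given a suitable vector for each countable subgroup, take a weak-$*$ cluster point of the resulting net in $E^{**}$ and apply $P$.

Let $R$ be given by Proposition \ref{prop:averaging}.
On bounded functions of two variables, let $R_1$ and $R_2$ denote $R$ applied in the first and in the second variable.
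Define
\[
\Phi(a,b)\coloneqq\pi(a)q(a^{-1}b),\qquad F\coloneqq R_2R_1\Phi,\qquad u\coloneqq Rq.
\]
For all $a,b,\gamma\in\Gamma$, we have
\begin{align}
\|\pi(\gamma)u(b)-u(\gamma b)+q(\gamma)\|&\leq D,\label{eq:one}\\
\|F(a,b)-u(b)+u(a)\|&\leq D,\label{eq:two}\\
\|\pi(\gamma)F(a,b)-F(\gamma a,\gamma b)\|&\leq\eta.\label{eq:three}
\end{align}
Indeed, with $(q,\Phi)$ in place of $(u,F)$, these inequalities follow from the definitions of $D$ and $\eta$.
Applying $R$ to the first one, and $R_2R_1$ to the other two, gives them as stated.

The function $R_1\Phi$ is harmonic in the first variable.
So is $F$, because $R$ is bounded and linear.
Moreover, $h\coloneqq F(1,\cdot)$ is convergent.
For $s\in\Gamma$, harmonicity in the first variable gives
\[
h(s)-h(1)=\Ex\bigl(F(X_m,s)-F(X_m,1)\bigr).
\]
Apply \eqref{eq:three} to both terms, and recall that $X_m^{-1}$ has the same law as $X_m$:
\begin{align*}
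\|h(s)-h(1)\|&\leq\Ex\|h(X_m^{-1}s)-h(X_m^{-1})\|+2\eta\\
&\leq\mu(s)^{-1}\,\Ex\|h(X_{m+1})-h(X_m)\|+2\eta.
\end{align*}
The last expectation tends to $0$.
Writing $w\coloneqq h(1)$, we get $\|F(1,s)-w\|\leq2\eta$ for all $s$.
By \eqref{eq:three}, we also get $\|F(s,1)-\pi(s)w\|\leq3\eta$.
So \eqref{eq:two}, at $(1,s)$ and at $(s,1)$, yields
\[
\|w-u(s)+u(1)\|\leq D+2\eta,\qquad\|\pi(s)w-u(1)+u(s)\|\leq D+3\eta.
\]
Taking half the difference of these two vectors,
\[
\bigl\|\tfrac12(\pi(s)w-w)+u(s)-u(1)\bigr\|\leq D+3\eta.
\]
Add \eqref{eq:one} with $\gamma=s$ and $b=1$.
The vector $v\coloneqq u(1)+\frac12w$ then satisfies $\|\pi(s)v-v+q(s)\|\leq2D+3\eta$ for all $s$, and $\|v\|\leq\frac32\|q\|$.
\end{proof}

\subsection{The optimal constant}\label{subsec:optimal}

The lower bound comes from sets whose Chebyshev radius is close to their diameter.

\begin{lemm}\label{lemm:example}
Let $\Gamma$ be the free group on $(s_i)_{i\in\NN}$, acting on a Banach space $E$ by $\pi(s_i)=-\mathrm{id}$.
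Let $(x_i)_{i\in\NN}$ be a sequence in $B_E$ with $\|x_i-x_j\|\leq1$ for all $i,j$.
Then there is $q:\Gamma\to E$ with $\|q\|\leq2$, $\|\dd^2q\|\leq1$, and
\[
\|q+\dd^1v\|\geq2\sup_i\|x_i-v\|\qquad\text{for all }v\in E.
\]
\end{lemm}
\begin{proof}
For $a\neq b$ in $\Gamma$, put $x(a,b)\coloneqq x_i$ if the reduced word $a^{-1}b$ begins with $s_i^{\pm1}$.
Define
\[
\Phi(a,b)\coloneqq\pi(a)x(a,b)-\pi(b)x(b,a),\qquad\Phi(a,a)\coloneqq0,\qquad q\coloneqq\Phi(1,\cdot).
\]
The function $\Phi$ is equivariant and antisymmetric.
So the values of $\dd^2q$ have the form $\Phi(a,b)+\Phi(b,c)+\Phi(c,a)$.
This sum is zero unless $a,b,c$ are distinct, in which case it equals
\[
\pi(a)\bigl(x(a,b)-x(a,c)\bigr)+\pi(b)\bigl(x(b,c)-x(b,a)\bigr)+\pi(c)\bigl(x(c,a)-x(c,b)\bigr).
\]
The term at $a$ vanishes unless $a$ lies between $b$ and $c$ in the Cayley tree, and similarly for the other two.
At most one term survives, so $\|\dd^2q\|\leq1$.
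Finally, $(q+\dd^1v)(s_i)=2(x_i-v)$.
\end{proof}

\subsection{Vanishing in degree 1 and Hausdorffness in degree 2}\label{subsec:D}

\begin{proof}[Proof of Theorem D]
Write $q=[q_k]$, and apply Proposition \ref{prop:fixed} to each $q_k$.
The resulting sequence $(v_k)$ is bounded, and $\lim_\UU\defe(\pi_k)\|q_k\|=0$.
So $v\coloneqq[v_k]$ satisfies the required estimate.
It follows that $H^1_a(\Gamma;\EE)=0$, and $H^2_a(\Gamma;\EE)$ is Hausdorff by Theorem A.

For optimality, let $E_k\coloneqq L^1(\{\pm1\}^k)$ with the uniform probability measure.
The coordinate functions $r_1,\dots,r_k$ have norm $1$ and mutual distances $1$.
For $v\in E_k$, we have the pointwise inequality $\frac1k\sum_i|r_i-v|\geq1-\frac1k\left|\sum_ir_i\right|$.
Integrating it gives $\max_i\|r_i-v\|\geq1-1/\sqrt k$.
Let $q_k$ be given by Lemma \ref{lemm:example} for $x_i=r_{\min\{i,k\}}$.
Then $q\coloneqq[q_k]$ satisfies $\|\dd^2_\UU q\|\leq1$, and $\|q+\dd^1_\UU v\|\geq2$ for every $v$.
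\end{proof}

\begin{proof}[Proof of Corollary E]
The estimate is Proposition \ref{prop:fixed} with $\defe(\pi)=0$.
It shows that $\dd^2$ is bounded below modulo its kernel, so $\dd^2$ has closed image.
For optimality, apply Lemma \ref{lemm:example} to the Rademacher functions $r_i\in L^1[0,1]$.
They have norm $1$ and mutual distances $1$, and for every $v\in L^1[0,1]$ we have $\|r_i-v\|\geq1-\int r_iv\to1$.
\end{proof}

\begin{remk}
Corollary E also holds for the continuous bounded cohomology of a topological group acting continuously on $E$.
Indeed, Proposition \ref{prop:fixed} applies to the underlying abstract group, and $\dd^1v$ is automatically continuous.
\end{remk}

\begin{remk}
Neither half of condition (RN) is sufficient by itself.
\begin{itemize}
\item A non-amenable group has a dual module with $H^1_b\neq0$, and hence with $H^1_a\neq0$ by Theorem B.
\item For $\Gamma=\mathbb Z$ and infinite $\nu$, the module $\Sigma F_\nu$ of \S\ref{subsec:shift} is a closed subspace of an $\ell^1$-space, so it has the Radon--Nikod\'ym property.
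By \eqref{eq:shift} and Lemma \ref{lemm:block}, its $H^1_a$ is non-zero and its $H^2_a$ is not Hausdorff.
\end{itemize}
\end{remk}

\end{document}
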